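\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\td}{\mathsf{td}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\MinFB}{\textsc{MinFB}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\W}{\mathsf{W}[1]}
\newcommand{\cN}[1]{$\NP$ (\ref{#1})}
\newcommand{\cW}[1]{$\W$ (\ref{#1})}
\newcommand{\cF}[1]{FPT (\ref{#1})}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox{.9\textwidth}{%
\textsc{#1}\\[2pt]\textbf{Input:} #2\\[2pt]\textbf{Task:} #3}}\end{center}}

\title{Feasibility Blockers for Difference Constraints:\\
A Short Proof of the Complexity Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

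\begin{document}
\maketitle

\begin{abstract}
An infeasible system of linear inequalities can be repaired by discarding rows, and the \textsc{Minimum Feasibility Blocker} problem asks whether $k$ rows suffice. For difference constraints, B\'erczi, G\"oke, Mendoza-Cadena and Mnich classified its complexity for combinations of $k$, the numbers of positive and negative right-hand sides, treewidth, pathwidth and treedepth. Their hardness proofs use four separate gadget constructions.

We give a short proof of this classification. Our only gadget is a directed cycle, which simulates the choice of one vertex from a list. The signs of the right-hand sides are adjusted afterwards by translating the variables. The algorithms also receive shorter proofs, with no loss in run-time. As a by-product, $\NP$-hardness with one positive right-hand side holds already for pathwidth~4 instead of~6.
\end{abstract}

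\section{Introduction}

A few faulty rows are enough to make a large linear system infeasible, and one would like to locate them. In the \textsc{Minimum Feasibility Blocker} (\MinFB) problem we are given a system $Ax\le b$ and an integer $k$. We look for at most $k$ inequalities whose removal leaves a system that is feasible over $\mathbb Q$.

This paper is about \emph{difference constraints} $x_v-x_u\le c$ with $c\in\mathbb Z$. Reading such a constraint as an arc $(u,v)$ of weight $c$ turns the system into a weighted digraph $G$, and \MinFB{} into the problem of destroying all negative cycles by $k$ arc deletions. When all weights are $-1$, this is \textsc{Directed Feedback Arc Set} (DFAS), which is fixed-parameter tractable in $k$~\cite{Chen}.

B\'erczi, G\"oke, Mendoza-Cadena and Mnich~\cite{BGMM}, extending~\cite{GMM,Goke}, investigated how far this tractability reaches. Besides $k$, their parameters are the numbers $w_+$ and $w_-$ of positive and negative right-hand sides, and the treewidth $\tw$, pathwidth $\pw$ and treedepth $\td$ of $G$. Their main result is the classification in Table~\ref{tab}. Its longest proofs are the hardness reductions, whose gadgets have to encode a choice, keep the width small and avoid weights of one sign, all at once. We show that these demands can be met one at a time.

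\subsection{Related Work}

In~\cite{BGMM} there is one reduction from \textsc{Partition} and there are three from clique problems. The one for $\td+w_+$ synchronizes many copies of a 16-vertex gadget. The one for $\pw+k+w_+$ has vertex, edge and consistency gadgets. The one for $\pw+k+w_-$ goes through a hardness proof for length-bounded cuts, adapted from Bentert, Heeger and Knop~\cite{BHK}.

Difference constraints are also studied as simple temporal problems. Dabrowski et al.~\cite{DJOO,DJOOV} classified the deletion problem for parameter $k$ according to the permitted types of constraints. Fichte et al.~\cite{Fichte} gave a short reduction, based on Sidon sets and conflicting equations, that proves $\W$-hardness for the number of variables, and for treewidth when all constants lie in $\{-1,0,1\}$. It bounds none of $k$, $w_+$ and $w_-$, so it does not give the combined parameterizations above. Recently, Kundu et al.~\cite{Kundu} showed that DFAS has no polynomial compression unless $\NP\subseteq\mathsf{coNP/poly}$, which settles a question discussed in~\cite{BGMM}.

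\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\caption{The classification of~\cite{BGMM}. The parameter of a cell is the sum of its row and column labels. The entries $\NP$ and $\W$ denote hardness, and the numbers refer to theorems below. In the middle columns, hardness holds for $\pw$ and tractability for $\tw$. The two cells left open in~\cite{BGMM} are not addressed here.}
\label{tab}
\medskip
\begin{tabular}{llcccccc}
\toprule
&&$-$&$w_+$&$\pw/\tw$&$\pw/\tw+w_+$&$\td$&$\td+w_+$\\
\midrule
$b_i\in\mathbb Z$&$-$&\cN{t:dfas}&\cN{t:dfas}&\cN{t:part}&\cN{t:part}&\cW{t:td}&\cW{t:td}\\
&$k$&\cW{t:pw}&\cW{t:pw}&\cW{t:pw}&\cW{t:pw}&\cF{t:branch}&\cF{t:branch}\\
&$w_-$&\cW{t:pw}&\cF{t:skew}&\cW{t:pw}&\cF{t:skew}&\cF{t:branch}&\cF{t:branch}\\
\midrule
$b_i\in\{0,\pm1\}$&$-$&\cN{t:dfas}&\cN{t:dfas}&\cW{t:unit}&\cF{t:dp}&\cF{t:dp}&\cF{t:dp}\\
&$k$&\cW{t:unit}&open&\cW{t:unit}&\cF{t:dp}&\cF{t:dp}&\cF{t:dp}\\
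&$w_-$&open&\cF{t:skew}&\cF{t:dp}&\cF{t:dp}&\cF{t:dp}&\cF{t:dp}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Results}

We give a new proof of the following theorem.

\begin{theorem}[B\'erczi et al.~\cite{BGMM}]\label{t:main}
Consider \MinFB{} for difference constraints.
\begin{enumerate}
\item With integral right-hand sides, it is fixed-parameter tractable for $\td+k$ and for $w_++w_-$. It is $\NP$-hard for $\pw\le6$ and $w_+=1$, and $\W$-hard for each of $\td+w_+$, $\pw+k+w_+$ and $\pw+k+w_-$.
\item With right-hand sides in $\{-1,0,1\}$, it is fixed-parameter tractable for each of $\td$, $\tw+w_+$ and $\tw+w_-$. It is $\NP$-hard for $w_+=0$, and $\W$-hard for $\pw+k$.
\end{enumerate}
\end{theorem}

All settled cells of Table~\ref{tab} follow, because $\tw\le\pw<\td$, and because an instance with $k\ge w_-$ is solved by deleting the negative arcs.

The main simplification lies in the hardness proofs, and it has two parts.
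\begin{itemize}
\item \emph{One gadget suffices.} A negative cycle with one arc deleted acts exactly like a single vertex, chosen from an arbitrary list (Lemma~\ref{l:ring}). After this, each reduction just writes down its source problem as lists of alternative constraints.
\item \emph{Signs can be ignored.} Translating the variables preserves all cycle weights, and this lets us make either $w_+$ or $w_-$ small at the very end (Lemma~\ref{l:sign}). In particular, the same graph serves for $\pw+k+w_+$ and for $\pw+k+w_-$, and length-bounded cuts are not needed.
\end{itemize}

Several ingredients are not ours. Encoding a choice by the place where a heavy negative cycle is broken comes from the vertex and edge gadgets of~\cite[Section~4.4]{BGMM}. We add a shift of the outgoing arcs, which turns this idea into a general simulation. The two-track layout for \textsc{Partition} and the passage to unit weights are also from~\cite{BGMM}. Reweighting by potentials is classical~\cite{EK,Johnson}, and clique vertices are represented by offsets from a zero variable also in~\cite{Fichte}.

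The algorithms follow the strategies of~\cite{BGMM}; what changes is the proofs. A telescoping sum replaces an auxiliary graph and the construction of a second potential, and a single recurrence replaces the dynamic program over compatible families of partitions. For completeness, Sections~\ref{s:pm} and~\ref{s:comp} give condensed proofs of the three results of~\cite{BGMM} that lie outside the table. Theorem~\ref{t:main} does not depend on them.

Section~\ref{s:pre} fixes notation, Section~\ref{s:alg} contains the algorithms, and Section~\ref{s:hard} the reductions.

\section{Preliminaries}\label{s:pre}

\paragraph{Digraphs and potentials.}
Digraphs have no loops, may have parallel arcs, and carry integral arc weights $w$. We write $n$ and $m$ for the numbers of vertices and arcs. Paths and cycles are directed and simple. A \emph{blocker} of $G$ is an arc set $S$ such that $G-S$ has no negative cycle. A \emph{feasible potential} is a function $\pi$ on the vertices with $\pi(v)\le\pi(u)+w(a)$ for every arc $a=(u,v)$, that is, a solution of the difference constraints.

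\begin{lemma}[Gallai~\cite{Gallai}]\label{l:pot}
A digraph has a feasible potential if and only if it has no negative cycle. In that case, if all paths have weight at least $-D$ for an integer $D\ge0$, there is a feasible potential with values in $\{-D,\dots,0\}$.
\end{lemma}
\begin{proof}
Summing the inequalities of a feasible potential along a cycle shows that its weight is non-negative. If there is no negative cycle, let $\pi(v)$ be the minimum weight of a walk ending in $v$, where the trivial walk is allowed. The minimum is attained by a path, and $\pi$ is feasible.
\end{proof}

Thus an instance $(G,k)$ of \MinFB{} asks for a blocker of size at most $k$. The Bellman--Ford algorithm finds a negative cycle or the above potential in time $\Oh(nm)$. In run-times, arithmetic operations have unit cost and $\log x$ stands for $\log(x+2)$.

\paragraph{Width parameters.}
Treewidth, pathwidth and treedepth refer to the underlying simple undirected graph; see~\cite{Cygan,NO} for definitions. Deleting a vertex lowers each by at most one, and each equals its maximum over the connected components. A path on $2^t$ vertices has treedepth greater than $t$, by induction: deleting any vertex leaves a subpath on $2^{t-1}$ vertices. Hence
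\begin{equation}\label{e:td}
\text{every path and every cycle of $G$ has fewer than $2^{\td}$ vertices.}
\end{equation}
A tree decomposition of width at most $2\tw+1$ with $\Oh(n)$ nodes can be computed in time $2^{\Oh(\tw)}n$~\cite{Korhonen}, and the treedepth in time $2^{\Oh(\td^2)}n$~\cite{Reidl}.

\paragraph{Hard problems.}
\textsc{Partition} asks whether given positive integers can be split into two parts of equal sum. This problem and DFAS are $\NP$-hard~\cite{Karp}. \textsc{Clique} asks whether a simple graph $\Gamma$ on $\{1,\dots,N\}$ has $r$ pairwise adjacent vertices, and is $\W$-hard for parameter $r$~\cite{Cygan}. We may assume that $2\le r\le N$ and that $\Gamma$ has an edge.

\section{Fixed-Parameter Algorithms}\label{s:alg}

\subsection{Algorithm for Treedepth and Deletion Size}

\begin{theorem}\label{t:branch}
\MinFB{} can be solved in time $\Oh(2^{k\cdot\td}nm)$.
\end{theorem}
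\begin{proof}
Find a negative cycle and branch on which of its arcs is deleted. The search tree has depth at most $k$, and by~\eqref{e:td} each node has fewer than $2^{\td}$ children.
\end{proof}

\subsection{Algorithm for Few Non-Zero Arcs}

As in~\cite{BGMM}, we use the subroutine behind the algorithm for DFAS.

\begin{proposition}[{Chen et al.~\cite{Chen}; see also \cite[Section~8.6]{Cygan}}]\label{p:skew}
Given a digraph with vertices $s_1,t_1,\dots,s_p,t_p$ and an integer $k$, in time $4^k(n+m)^{\Oh(1)}$ one can find at most $k$ arcs meeting all paths from $s_i$ to $t_j$ with $i\ge j$, or decide that this is impossible.
\end{proposition}

\begin{theorem}\label{t:skew}
\MinFB{} can be solved in time $2^{\Oh(\nu\log\nu)}(n+m)^{\Oh(1)}$, where $\nu=w_++w_-$.
\end{theorem}
\begin{proof}
We may assume $k<w_-$. Let $A_0$ be the set of arcs of weight zero, and let $Z$ be the set of endpoints of the other arcs. A \emph{cut} for an ordered partition $(Z_1,\dots,Z_p)$ of $Z$ is a set $Y\subseteq A_0$ such that $A_0\setminus Y$ contains no path from $Z_i$ to $Z_j$ with $i>j$. Proposition~\ref{p:skew} finds cuts: to the digraph $(V(G),A_0)$ add, for $1\le i<p$, a source $s_i$ with $k+1$ parallel arcs to each vertex of $Z_{i+1}$ and a sink $t_i$ with $k+1$ parallel arcs from each vertex of $Z_i$.

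For every set $X$ of at most $k$ non-zero arcs and every ordered partition of $Z$, look for a cut $Y$ of size at most $k-|X|$, and output $X\cup Y$ if it is a blocker. There are at most $2^\nu(2\nu)^{2\nu}$ trials, which gives the run-time.

Suppose that $S$ is a blocker of size at most $k$, and let $\pi$ be a feasible potential of $G-S$. Consider the trial in which $X=S\setminus A_0$ and the $Z_i$ are the level sets of $\pi$ on $Z$, in decreasing order. As $\pi$ does not increase along arcs of $A_0\setminus S$, the set $S\cap A_0$ is a cut. So the trial finds some cut $Y$. A cycle of $G-(X\cup Y)$ that avoids $Z$ has weight zero. Split any other cycle at its vertices in $Z$. A piece from $u$ to $v$ is either a non-zero arc outside $S$ or a walk in $A_0\setminus Y$. In both cases its weight is at least $\pi(v)-\pi(u)$. These bounds sum to zero, so $X\cup Y$ is a blocker.
\end{proof}

\subsection{Dynamic Program for Bounded Treewidth}

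In this subsection all weights lie in $\{-1,0,1\}$, and $(R,D)$ is one of the pairs
\begin{equation}\label{e:pairs}
(\{0\},\,w_-),\qquad(\{0\},\,2^{\td}),\qquad(\mathbb Q,\,w_+).
\end{equation}
A \emph{labeling} gives each vertex $v$ a rank $\rho(v)\in R$ and a level $\pi(v)\in\{-D,\dots,0\}$. It \emph{violates} the arc $a=(u,v)$ if $\rho(u)>\rho(v)$, or if $\rho(u)=\rho(v)$ and $\pi(v)>\pi(u)+w(a)$.

\begin{lemma}\label{l:label}
For each pair in~\eqref{e:pairs}, the minimum number of arcs violated by a labeling equals the minimum size of a blocker.
\end{lemma}
\begin{proof}
On a cycle without violated arcs, $\rho$ is constant and $\pi$ is feasible. So the violated arcs form a blocker.

Conversely, given a blocker $S$, we find a labeling that violates no arc of $G-S$. Every path has weight at least $-w_-$ and, by~\eqref{e:td}, at least $-2^{\td}$. Thus Lemma~\ref{l:pot} settles the first two cases. In the third, let $\rho$ number the strong components of $G-S$ in topological order. A path inside a component extends to a closed walk by a path of weight at most $w_+$. This closed walk is non-negative, so the first path has weight at least $-w_+$. Now apply Lemma~\ref{l:pot} to each component.
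\end{proof}

\begin{theorem}\label{t:dp}
For weights in $\{-1,0,1\}$, \MinFB{} can be solved in each of the times
\[
2^{\Oh(\tw\log w_-)}(n+m),\qquad 2^{\Oh(\td^2)}(n+m),\qquad 2^{\Oh(\tw(\log\tw+\log w_+))}(n+m).
\]
\end{theorem}
\begin{proof}
Compute a rooted tree decomposition with bags $B_x$ of size at most $t=2\tw+2$, and assign each arc to one node whose bag contains both endpoints. For a labeling $\lambda$ of $B_x$, let $c_x(\lambda)$ count the violated arcs assigned to $x$. Let $f_x(\lambda)$ be the minimum, over all extensions of $\lambda$, of the number of violated arcs assigned to the subtree rooted at $x$. The subtree of a child $y$ shares only the vertices of $B_x\cap B_y$ with the rest of the decomposition, so
\[
f_x(\lambda)=c_x(\lambda)+\sum_{y\text{ child of }x}\min\{f_y(\mu):\ \mu\text{ labels }B_y\text{ and agrees with }\lambda\text{ on }B_x\cap B_y\}.
\]
By Lemma~\ref{l:label}, the least value at the root is the minimum size of a blocker.

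The \emph{type} of a labeling consists of its levels and of the order, with ties, in which the ranks place the vertices. Two labelings of a finite set have the same type exactly if they differ by an increasing bijection of $R$, and such a bijection preserves violations. Hence $f_x(\lambda)$ depends only on the type of $\lambda$, and in the recurrence it suffices that $\mu$ and $\lambda$ have the same type on $B_x\cap B_y$. With at most $\tau$ types per bag, the recurrence is evaluated in time $\tau^2t^{\Oh(1)}(n+m)$. We can take $\tau=(D+1)^t$ for $R=\{0\}$ and $\tau=(t(D+1))^t$ for $R=\mathbb Q$. As $\tw<\td$, the three pairs in~\eqref{e:pairs} give the three bounds.
\end{proof}

\subsection{Algorithms for \texorpdfstring{$\{-1,1\}$}{\{-1,1\}} Weights}\label{s:pm}

The next proof is that of~\cite{BGMM}, except that breadth-first search replaces a weighted longest path computation. This saves a factor $2^{\Oh(w_+)}$.

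\begin{theorem}
For weights in $\{-1,1\}$, \MinFB{} can be solved in time $\Oh((2w_-)^knm)$, and in time $2^{\Oh(k^3+k\log w_+)}(n+m)^{\Oh(1)}$.
\end{theorem}
\begin{proof}
A negative cycle has fewer than $2w_-$ arcs, so branching gives the first bound. For the second, let $p=w_+$ and $L=(3p+1)(2p+1)$. Branch as long as there is a negative cycle with at most $L$ arcs; one is found by $L$ rounds of Bellman--Ford from each vertex. In the remaining graph, let $U$ be the set of arcs that lie on no cycle with at most $2p$ arcs.

A non-negative cycle has at most $2p$ arcs and so avoids $U$. Suppose that a negative cycle avoids $U$. It contains a path $P$ with $3p+1$ arcs, and $w(P)\le-p-1$. The short cycles through the arcs of $P$ yield a path from its end back to its start with at most $2p(3p+1)$ arcs. That path has weight at most $p$, so we get a negative closed walk, and hence a negative cycle, with at most $L$ arcs. This is a contradiction.

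Thus the negative cycles are exactly the cycles meeting $U$. Destroying all cycles that meet a given arc set by $k$ deletions is \textsc{Directed Subset Feedback Arc Set}, which is solvable in time $2^{\Oh(k^3)}(n+m)^{\Oh(1)}$~\cite{Chitnis}.
\end{proof}

\section{Parameterized Intractability Results}\label{s:hard}

\subsection{Simulating Choices and Adjusting Signs}

Our reductions pass through the following problem.

\problemdef{Selection}
{A weighted digraph $H$ and $q$ disjoint vertex sets, called \emph{lists}, each of size at least two. The vertices in the lists are called \emph{options}, and no arc joins two options. All other vertices are \emph{fixed}.}
{Keep one option from each list and delete the other options, so that no negative cycle remains.}

We turn $H$ into a digraph $G$ on the same vertex set, its \emph{ring graph}. Let $M=1+\sum_{a\in A(H)}|w(a)|$. For every list $\{o_1,\dots,o_\ell\}$, with indices modulo $\ell$, do the following for $i=1,\dots,\ell$:
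\begin{enumerate}
\item for each arc of $H$ leaving $o_i$, move its tail to $o_{i-1}$ and raise its weight by $(\ell-1)M$;
\item add an arc $(o_{i-1},o_i)$ of weight $-M$.
\end{enumerate}
Each arc of $H$ is moved at most once. The added arcs form a cycle, the \emph{ring} of the list.

\begin{lemma}\label{l:ring}
The \textsc{Selection} instance has a solution if and only if its ring graph has a blocker of size at most $q$.
\end{lemma}
\begin{proof}
The rings are $q$ disjoint negative cycles. So a blocker of size at most $q$ consists of exactly one arc from each ring. Arc sets $S$ of this form correspond to selections: keep $o_i$ if $(o_{i-1},o_i)\in S$. Let $H'$ be what the selection leaves of $H$. We show that $G-S$ has a negative cycle if and only if $H'$ has one.

If $o_i$ is kept, what remains of its ring is a path from $o_i$ to $o_{i-1}$ with $\ell-1$ arcs. A cycle $C$ of $G-S$ therefore meets the rings in maximal subpaths, possibly single vertices, which we call \emph{passages}. A passage $P$ with $|P|$ arcs, in a ring of length $\ell_P$, has weight $-|P|M$. It is followed by an arc whose weight was raised by $(\ell_P-1)M$. Writing $C_H$ for the set of arcs of $H$ from which the non-ring arcs of $C$ arise, we get
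\[
w_G(C)=w_H(C_H)+M\sum_{P}\bigl(\ell_P-1-|P|\bigr).
\]
Every term of the sum is a non-negative integer, and $w_H(C_H)>-M$. So if $C$ is negative, every passage runs all the way from a kept option $o_i$ to $o_{i-1}$. The arcs before and after this passage are then arcs that enter and leave $o_i$ in $H$. Hence $C_H$ is a cycle of $H'$ of the same weight as $C$.

Conversely, in a cycle of $H'$ replace each option $o_i$ by the path from $o_i$ to $o_{i-1}$. This gives a cycle of $G-S$ of the same weight.
\end{proof}

\begin{lemma}\label{l:sign}
Let $F$ be an arc set of a weighted digraph $G$. If $G-F$ has no negative cycle, then in polynomial time we can change the weights so that $w_-\le|F|$ and every cycle of $G$ keeps its weight. If $G-F$ has no positive cycle, we can likewise achieve $w_+\le|F|$. The largest absolute weight grows by a factor of at most $n$.
\end{lemma}
\begin{proof}
Let $\pi$ be the potential of $G-F$ from Lemma~\ref{l:pot}, with $D=(n-1)\max_a|w(a)|$. Give each arc $a=(u,v)$ of $G$ the weight $w(a)+\pi(u)-\pi(v)$. This is non-negative outside $F$, and the corrections cancel along every cycle. For the second statement, apply the first to $-w$ and negate the result.
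\end{proof}

\begin{corollary}\label{c:compile}
A \textsc{Selection} instance with $h$ fixed vertices and $q$ lists of size at most $\ell$ can be transformed in polynomial time into an equivalent \MinFB{} instance with
\[
k=q,\qquad\pw\le2h+2,\qquad\td\le2h+\ell,
\]
and with either $w_+\le h$ or $w_-\le h+q$, whichever we prefer. The absolute weights are polynomial in the size and the largest absolute weight of $H$.
\end{corollary}
\begin{proof}
Split each fixed vertex $v$ into a vertex $v'$ that takes over its entering arcs and a vertex $v''$ that takes over its leaving arcs, and add an arc $(v',v'')$ of weight zero. This preserves cycles and their weights. Let $G$ be the ring graph of the resulting instance; by Lemma~\ref{l:ring}, $(G,q)$ is equivalent to the input. Deleting the $2h$ fixed vertices from $G$ leaves just the disjoint rings, which gives both width bounds.

Let $F$ consist of the $h$ arcs $(v',v'')$. In $G-F$ every fixed vertex is a source or a sink, so the rings are the only cycles. They are not positive, and they are destroyed by deleting $q$ further arcs. Lemma~\ref{l:sign} now yields either sign bound.
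\end{proof}

We say that an option $o$ \emph{stands for} an arc $(u,v)$ of weight $c$, or for the inequality $\pi(v)\le\pi(u)+c$, if its only arcs are $(u,o)$ of weight $c$ and $(o,v)$ of weight zero. Keeping $o$ then has the same effect as adding that arc.

\subsection{\texorpdfstring{$\NP$}{NP}-Hardness for Few Positive Arcs and Constant Pathwidth}

\begin{theorem}\label{t:dfas}
\MinFB{} is $\NP$-hard when all weights are $-1$.
\end{theorem}
\begin{proof}
All cycles are negative, so this is DFAS.
\end{proof}

\begin{theorem}\label{t:part}
\MinFB{} is $\NP$-hard for $\pw\le4$ and $w_+=1$.
\end{theorem}
\begin{proof}
Let $a_1,\dots,a_q$ be an instance of \textsc{Partition}; we may assume that its sum is an even number $2\sigma$. Take two paths $y_0,\dots,y_q$ and $z_0,\dots,z_q$ of zero-weight arcs that share only $s=y_0=z_0$ and $t=y_q=z_q$. Add an arc $(t,s)$ of weight $\sigma$. The $i$-th list has two options $o_i$ and $o_i'$, which stand for arcs $(y_{i-1},y_i)$ and $(z_{i-1},z_i)$, both of weight $-a_i$.

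If $o_i$ is kept exactly for $i\in I$, the lightest cycles along the two paths have weights $\sigma-\sum_{i\in I}a_i$ and $\sigma-\sum_{i\notin I}a_i$. Both are non-negative exactly if $I$ solves the \textsc{Partition} instance. By Lemma~\ref{l:ring}, the ring graph $G$ with $k=q$ is an equivalent instance of \MinFB.

The $i$-th ring is attached by the arcs $(y_{i-1},o_i)$, $(z_{i-1},o_i')$, $(o_i',y_i)$ and $(o_i,z_i)$. Hence the rings are the only cycles avoiding $(t,s)$, and Lemma~\ref{l:sign} gives $w_+\le1$. Equality holds because $G$ has a cycle of weight $\sigma>0$. Finally, the bags
\[
\{s,y_{i-1},z_{i-1},o_i,y_i\},\quad\{s,z_{i-1},o_i,o_i',y_i\},\quad\{s,z_{i-1},o_i,y_i,z_i\}\qquad(i=1,\dots,q)
\]
form a path decomposition of width 4.
\end{proof}

\subsection{\texorpdfstring{$\W$}{W[1]}-Hardness for Treedepth and Few Positive Arcs}

To bound the treedepth we use many short lists, each of which forbids one non-edge.

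\begin{theorem}\label{t:td}
\MinFB{} is $\W$-hard for the parameter $\td+w_+$.
\end{theorem}
\begin{proof}
Let $(\Gamma,r)$ be an instance of \textsc{Clique}. Take fixed vertices $v_0,\dots,v_r$, and for a potential $\pi$ write $x_i=\pi(v_i)-\pi(v_0)$. Add arcs expressing $1\le x_i\le N$ for $i=1,\dots,r$. For all $1\le i<j\le r$ and all $(\alpha,\beta)\in\{1,\dots,N\}^2$ with $\alpha\beta\notin E(\Gamma)$, including $\alpha=\beta$, add a list of four options standing for
\[
x_i\le\alpha-1,\qquad x_i\ge\alpha+1,\qquad x_j\le\beta-1,\qquad x_j\ge\beta+1.
\]
Integers $x_i,x_j$ satisfy at least one of these exactly if $(x_i,x_j)\ne(\alpha,\beta)$. By Lemma~\ref{l:pot}, feasible potentials may be taken integral. So the \textsc{Selection} instance has a solution if and only if there are pairwise adjacent $x_1,\dots,x_r\in\{1,\dots,N\}$. Corollary~\ref{c:compile} gives an equivalent instance with $\td\le2r+6$ and $w_+\le r+1$.
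\end{proof}

\subsection{\texorpdfstring{$\W$}{W[1]}-Hardness for Pathwidth, Deletion Size and Few Arcs of One Sign}

To bound $k$ we use few long lists, each of which enumerates the edges.

\begin{theorem}\label{t:pw}
\MinFB{} is $\W$-hard for each of the parameters $\pw+k+w_+$ and $\pw+k+w_-$, even if all weights have absolute value at most $n$.
\end{theorem}
\begin{proof}
Let $(\Gamma,r)$ be an instance of \textsc{Clique}, and take fixed vertices $v_0,\dots,v_r$. For all $1\le i<j\le r$ add a list with one option $o$ for each ordered pair $(\alpha,\beta)$ with $\alpha\beta\in E(\Gamma)$. This option has six arcs, two for each of the equations
\[
\pi(v_0)=\pi(o),\qquad\pi(v_i)=\pi(o)+\alpha,\qquad\pi(v_j)=\pi(o)+\beta.
\]
If a selection leaves no negative cycle, take a feasible potential with $\pi(v_0)=0$. The option kept for $i<j$ shows that $\pi(v_i)$ and $\pi(v_j)$ are adjacent vertices of $\Gamma$, so we have a clique of size $r$. Conversely, given a clique $\alpha_1,\dots,\alpha_r$, keep the option $(\alpha_i,\alpha_j)$ for $i<j$. The potential that equals $\alpha_i$ on $v_i$ for $i\ge1$, and zero elsewhere, is then feasible.

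Corollary~\ref{c:compile} gives equivalent instances with $k=\binom r2$ and $\pw\le2r+4$, one with $w_+\le r+1$ and one with $w_-\le r+1+\binom r2$. Their absolute weights are polynomial in $N$, so they are at most $n$ after adding polynomially many isolated vertices.
\end{proof}

\begin{theorem}\label{t:unit}
For weights in $\{-1,0,1\}$, \MinFB{} is $\W$-hard for the parameter $\pw+k$.
\end{theorem}
\begin{proof}
In an instance from Theorem~\ref{t:pw}, replace each arc of weight $c\ne0$ by a path of $|c|$ arcs of weight $c/|c|$. Cycles keep their weights, and deleting any arc of such a path has the effect of deleting the original arc. So the minimum size of a blocker is unchanged. To extend a path decomposition, choose for each new path $u_0,\dots,u_{|c|}$ an original bag $B$ containing its ends, and insert the bags $B\cup\{u_{i-1},u_i\}$ for $i=1,\dots,|c|$ directly after $B$. The width grows by at most two.
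\end{proof}

Together with Theorems~\ref{t:branch}--\ref{t:dp}, Theorems~\ref{t:dfas}--\ref{t:unit} prove Theorem~\ref{t:main}.

\subsection{No Polynomial Compression}\label{s:comp}

\textsc{Length-Bounded Cut} asks for at most $k$ arcs meeting all paths from $s$ to $t$ that have at most $\ell$ arcs. Unless $\NP\subseteq\mathsf{coNP/poly}$, it has no polynomial kernel for $k+\ell$ on acyclic digraphs~\cite{Fluschnik}. That proof is a cross-composition, so it also excludes polynomial compressions~\cite{BJK}. The following argument merely merges two reductions of~\cite{BGMM}.

\begin{theorem}
Unless $\NP\subseteq\mathsf{coNP/poly}$, \MinFB{} with weights in $\{-1,1\}$ has no polynomial compression for the parameter $k+w_-$.
\end{theorem}
\begin{proof}
Give weight $1$ to all arcs of an acyclic instance of \textsc{Length-Bounded Cut}. Add $k+1$ internally disjoint paths from $t$ to $s$, each with $\ell+1$ arcs of weight $-1$. Every cycle consists of one new path and an old path from $s$ to $t$, and it is negative exactly if the old path has at most $\ell$ arcs. Some new path survives any $k$ deletions. Hence the two instances are equivalent, and $w_-=(k+1)(\ell+1)$.
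\end{proof}

\section{Discussion}

Lemma~\ref{l:sign} explains why few right-hand sides of one sign do not help for arbitrary integral weights. Any digraph with a small feedback arc set can be given few positive arcs, or few negative arcs, without changing its blockers. The signs become useful when both are rare, or when the weights must stay in $\{-1,0,1\}$, a condition that translation need not preserve.

B\'erczi et al.\ asked whether \MinFB{} is tractable for pathwidth at most~5. By Theorem~\ref{t:part} it is not, unless $\mathsf P=\NP$. We do not know the smallest pathwidth for which the problem is $\NP$-hard with a single positive right-hand side.

\end{document}
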